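# A short proof of local well-posedness for the Dirac–Hartree model of graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Hajj and Méhats proved that the massless Dirac–Hartree system for mixed states is locally well-posed in $H^s(\mathbb R^2)$ for $s>3/8$. We give a short proof based on the Cauchy–Schwarz inequality and Plancherel's theorem. The point is that the supremum of the self-consistent potential controls the whole nonlinearity, and that it can be estimated directly. The same argument gives existence for $s>1/4$ and unconditional uniqueness for $s>1/3$. We also give a short proof of their theorem on bounded domains.

## 1. Introduction

### The equation

Fix a summable sequence $\lambda_j>0$. Let $\mathfrak h$ be the Hilbert space of sequences $z=(z_j)$ in $\mathbb C^2$ with $|z|^2=\sum_j\lambda_j|z_j|^2<\infty$. Its inner product $\langle\cdot,\cdot\rangle$ is linear in the first entry. We regard a mixed state $(\Psi_j)$ as one $\mathfrak h$-valued function $u$. Its density is $|u|^2$, and the space $H^s(\lambda)$ of [EM] is $H^s=H^s(\mathbb R^2;\mathfrak h)$.

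The Dirac–Hartree system is
$$
i\partial_tu=-i\sigma\cdot\nabla u+F(u),\qquad F(u)=G(|u|^2)\,u,\qquad Gn=\frac1{4\pi|x|}*n,
$$
where the Pauli matrices $\sigma=(\sigma_1,\sigma_2)$ act on each $\Psi_j$. With $D=-i\nabla$, the free group is
$$
K(t)=e^{-it|D|}\Pi_++e^{it|D|}\Pi_-,
$$
where $\Pi_\pm=\frac12(1\pm\sigma\cdot D/|D|)$ are orthogonal projections. As in [EM], a solution on $I=[-T,T]$ with datum $\Phi$ is a solution of
$$
u(t)=K(t)\Phi-i\int_0^tK(t-t')F(u(t'))\,dt'. \tag{1}
$$

### Previous results

El Hajj and Méhats [EM, Theorem 1.2] proved that, for $\Phi\in H^s$, equation (1) has a unique local solution

- in $C(I;H^s)$, if $s\ge 1/2$;
- in $X_T=C(I;H^s)\cap L^q(I;B^{s-\kappa}_{r,2}(\lambda))$, if $3/8<s<1/2$.

Here $\|u\|^2_{B^{s-\kappa}_{r,2}(\lambda)}=\sum_j\lambda_j\|\Psi_j\|^2_{B^{s-\kappa}_{r,2}}$, and
$$
r>\frac1{4s-3/2},\qquad \frac2q=\frac12-\frac1r,\qquad \kappa=\frac32\Big(\frac12-\frac1r\Big).
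$$
In their proof, as in ours, $T$ is chosen in terms of a bound for $\|\Phi\|_{H^s}$.

For $s\ge1/2$ they use the fractional Leibniz rule and the Hardy and Hardy–Littlewood–Sobolev inequalities. For $s<1/2$ they give a second argument, using Strichartz estimates for mixed states and paraproducts in Besov spaces. Related earlier results for the scalar semirelativistic Hartree equation are due to Lenzmann [Len] and Cho and Ozawa [CO].

Lee [Lee] gave another proof for a single spinor and $s>3/8$. It uses Bourgain spaces, an $L^4$ estimate of Selberg and the fractional Leibniz rule. That paper lists the range $0\le s\le3/8$ as open. For the scalar equation in three dimensions, Herr and Lenzmann [HL] reached $s>1/4$ using Bourgain spaces.

### What is new

**Theorem 1.** *Let $s>1/4$ and $M>0$. There is $T=T(s,M)\in(0,1]$ such that the following hold whenever $\|\Phi\|_{H^s}\le M$.*

*(a) Equation (1) has exactly one solution $u\in C(I;H^s)$ with $G(|u|^2)\in L^2(I;L^\infty)$. It is a Lipschitz function of $\Phi$, and $F(u)\in L^1(I;H^s)$.*

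*(b) If $s>1/3$, it is the only solution in $C(I;H^s)$.*

*(c) If $3/8<s<1/2$, it belongs to $X_T$.*

Since $1/3<3/8$, this contains both parts of [EM, Theorem 1.2]. To my knowledge, existence for $1/4<s\le 3/8$ and unconditional uniqueness below $s=1/2$ are new.

The main contribution is the proof. It treats all $s$ at once, using the single auxiliary norm
$$
[u]=\|G(|u|^2)\|_\infty^{1/2}
$$
and two elementary estimates:
$$
\|F(u)\|_{H^s}\lesssim[u]^2\|u\|_{H^s}\quad(s>0),\qquad
\big\|[K(t)f]\big\|_{L^4(-1,1)}\lesssim\|f\|_{H^s}\quad(s>\tfrac14).
$$
The proof of existence and uniqueness is self-contained. It uses no Strichartz estimate, stationary phase, Besov or Bourgain space, paraproduct, fractional Leibniz rule, Sobolev embedding, or Hardy–Littlewood–Sobolev inequality. Part (c) only matches our solution with the wording of [EM]. Since $X_T$ is defined by a Strichartz norm, that part quotes the classical Strichartz estimate for free waves. Nothing else depends on it.

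Several ingredients have classical sources. The first step of Lemma 2 is the argument that bounds the exchange term by the direct term in Hartree–Fock theory. Its second step is in the spirit of nonlinear interpolation [Ta]. Changing variables and then applying Plancherel, as in Lemma 3, is familiar from Fourier restriction theory [Fe]. Frequency-dependent time intervals, used for (b), appear for example in [KT].

### Notation

The quantity $[u]$ is the $L^\infty_xL^2_y$ norm of $(4\pi|x-y|)^{-1/2}u(y)$. It is therefore translation invariant and satisfies Minkowski's inequality for sums and integrals. By Fatou's lemma it is lower semicontinuous on $L^2$.

We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, so that $\widehat{Gn}(k)=\hat n(k)/(2|k|)$. The *spectrum* of $f$ is the support of $\hat f$. Implicit constants may depend on the fixed exponents.

## 2. The nonlinear estimate

Put $B(u_1,u_2,u_3)=G(\langle u_1,u_2\rangle)\,u_3$. This map is trilinear over $\mathbb R$, and $F(u)=B(u,u,u)$.

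**Lemma 2.** *Let $u_j\in L^2$ and $[u_j]<\infty$ for $j=1,2,3$. For each $i\in\{1,2,3\}$,*
$$
\|B(u_1,u_2,u_3)\|_2\le\|u_i\|_2\prod_{j\ne i}[u_j]. \tag{2}
$$
*For every $s>0$,*
$$
\|B(u_1,u_2,u_3)\|_{H^s}\lesssim\sum_{i=1}^3\|u_i\|_{H^s}\prod_{j\ne i}[u_j]. \tag{3}
$$

*Proof.* Let $n_j=|u_j|^2$. The kernel of $G$ is positive, so Cauchy–Schwarz gives $|G(\langle u_1,u_2\rangle)|^2\le (Gn_1)(Gn_2)$. The kernel is also symmetric, so
$$
\|B(u_1,u_2,u_3)\|_2^2\le[u_2]^2\int (Gn_1)\,n_3=[u_2]^2\int n_1\,(Gn_3).
$$
The last two expressions give (2) for $i=3$ and $i=1$. Exchanging the roles of $u_1$ and $u_2$ gives the case $i=2$.

For (3), let $\tau_R(u)=\|\mathbf 1_{|D|>R}\,u\|_2$. By Plancherel and Fubini,
$$
\|u\|_{H^s}^2\simeq\|u\|_2^2+\int_0^\infty\tau_R(u)^2R^{2s-1}\,dR\qquad(s>0). \tag{4}
$$
Fix a smooth function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_R=\chi(D/R)$. Then
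$$
\|u-S_Ru\|_2\le\tau_R(u),\qquad [S_Ru]\le\|\check\chi\|_1[u],
$$
the second bound because $[\cdot]$ is translation invariant.

The spectrum of $B(S_Ru_1,S_Ru_2,S_Ru_3)$ lies in $|\xi|\le6R$. Changing one argument at a time and using (2), we get
$$
\begin{aligned}
\tau_{6R}\big(B(u_1,u_2,u_3)\big)&\le\|B(u_1,u_2,u_3)-B(S_Ru_1,S_Ru_2,S_Ru_3)\|_2\\
&\lesssim\sum_i\tau_R(u_i)\prod_{j\ne i}[u_j].
\end{aligned}
$$
Inserting this and (2) into (4) proves (3). ∎

## 3. The linear estimate

For $N=2,4,8,\dots$, let $P_N$ be the sharp Fourier projection onto $N/2<|\xi|\le N$. Let $P_1$ be the projection onto $|\xi|\le1$.

**Lemma 3.** *Let $1/4<\gamma<1/2$, let $f=P_Nf\in L^2$, and let $J$ be an interval of length at most $2$. Then*
$$
[f]\lesssim N^{1/2}\|f\|_2,\qquad \big\|[K(t)f]\big\|_{L^4(J)}\lesssim N^\gamma\|f\|_2. \tag{5}
$$

*Proof.* It suffices to treat $u(t)=e^{\pm it|D|}f$. The density $n=|u|^2$ has spectrum in $|k|\le2N$. In polar coordinates the Jacobian cancels the symbol of $G$:
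$$
[u(t)]^2\lesssim\int\frac{|\hat n(t,k)|}{|k|}\,dk=\int_{S^1}\int_0^{2N}|\hat n(t,\rho\omega)|\,d\rho\,d\omega. \tag{6}
$$
Since $|\hat n|\le\|f\|_2^2$, this proves the first bound, and also the second when $N=1$.

Let $N\ge2$. Fix $\omega\in S^1$ and use coordinates $\xi=p\omega+m\omega^\perp$. Then
$$
\hat n(t,\rho\omega)=\frac1{(2\pi)^2}\int_{-N}^NQ_{\rho,m}(t)\,dm,\qquad
Q_{\rho,m}(t)=\int_{-N}^{N-\rho}e^{\pm it\phi(p)}a_{\rho,m}(p)\,dp,
$$
where
$$
a_{\rho,m}(p)=\langle\hat f(p+\rho,m),\hat f(p,m)\rangle,\qquad
\phi(p)=\sqrt{(p+\rho)^2+m^2}-\sqrt{p^2+m^2}.
$$
On the domain of integration,
$$
\phi'(p)=\int_p^{p+\rho}\frac{m^2\,dy}{(y^2+m^2)^{3/2}}\ge\frac{\rho m^2}{3N^3}.
$$
For $\rho>0$ and $m\neq0$ we can therefore take $\phi(p)$ as the integration variable. Plancherel's theorem in $t$ gives
$$
\|Q_{\rho,m}\|_{L^2(\mathbb R)}^2=2\pi\int\frac{|a_{\rho,m}|^2}{\phi'}\,dp\lesssim\frac{N^3}{\rho m^2}\|a_{\rho,m}\|_2^2.
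$$
On the other hand, Cauchy–Schwarz gives $\|Q_{\rho,m}\|^2_{L^2(J)}\lesssim N\|a_{\rho,m}\|_2^2$. Put $\alpha=2-4\gamma\in(0,1)$. The geometric mean of these two bounds, with weights $\alpha$ and $1-\alpha$, is
$$
\|Q_{\rho,m}\|_{L^2(J)}\lesssim N^{1/2+\alpha}\rho^{-\alpha/2}|m|^{-\alpha}\|a_{\rho,m}\|_2.
$$

Let $h(m)=\int|\hat f(p,m)|^2dp$. By Fubini, $\int_0^{2N}\|a_{\rho,m}\|_2^2\,d\rho\le h(m)^2$. Also $\int_0^{2N}\rho^{-\alpha}d\rho\lesssim N^{1-\alpha}$. Cauchy–Schwarz in $\rho$ now yields
$$
\int_0^{2N}\|Q_{\rho,m}\|_{L^2(J)}\,d\rho\lesssim N^{1+\alpha/2}|m|^{-\alpha}h(m).
$$
Integrate in $m=\xi\cdot\omega^\perp$ and in $\omega$. By (6) and Minkowski's inequality,
$$
\big\|[u]\big\|_{L^4(J)}^2\lesssim N^{1+\alpha/2}\int|\hat f(\xi)|^2\int_{S^1}\frac{d\omega}{|\xi\cdot\omega^\perp|^{\alpha}}\,d\xi .
$$
Since $\alpha<1$, the inner integral equals $C_\alpha|\xi|^{-\alpha}$, and $|\xi|\ge N/2$ on the spectrum of $f$. The right side is thus $\lesssim N^{1-\alpha/2}\|f\|_2^2=N^{2\gamma}\|f\|_2^2$. ∎

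Suppose now that $t_0\in J$, $g\in L^1(J;L^2)$ and
$$
u(t)=K(t-t_0)u(t_0)-i\int_{t_0}^tK(t-t')g(t')\,dt'. \tag{7}
$$
Then (5) and Minkowski's inequality give
$$
\big\|[P_Nu]\big\|_{L^4(J)}\lesssim N^\gamma\big(\|P_Nu(t_0)\|_2+\|P_Ng\|_{L^1(J;L^2)}\big). \tag{8}
$$

## 4. Proof of Theorem 1

**(a) Existence.** For a compact interval $J$ with $|J|\le2$, let $Z(J)$ be the space of $u\in C(J;H^s)$ with
$$
\|u\|_{Z(J)}=\|u\|_{L^\infty(J;H^s)}+\big\|[u]\big\|_{L^4(J)}<\infty.
$$
Lower semicontinuity of $[\cdot]$ and Fatou's lemma show that this is a Banach space. The class in statement (a) is $Z(I)$.

Take $1/4<\gamma<\min(s,1/2)$ and sum (8) over $N$, using $\|P_Nf\|_2\lesssim N^{-s}\|f\|_{H^s}$. Since $K(t)$ is unitary on $H^s$, the function (7) satisfies
$$
\|u\|_{Z(J)}\lesssim\|u(t_0)\|_{H^s}+\|g\|_{L^1(J;H^s)}.
$$
By (3) and Hölder's inequality in time,
$$
\|B(u_1,u_2,u_3)\|_{L^1(J;H^s)}\lesssim|J|^{1/2}\prod_j\|u_j\|_{Z(J)}.
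$$
Hence the right side $\Gamma u$ of (1) satisfies, in the norm of $Z(I)$,
$$
\|\Gamma u\|\le CM+CT^{1/2}\|u\|^3,\qquad
\|\Gamma u-\Gamma v\|\le CT^{1/2}(\|u\|+\|v\|)^2\|u-v\|.
$$
For $T=\min(1,cM^{-4})$ with $c$ small, $\Gamma$ is a contraction of the ball of radius $2CM$. Its fixed point is Lipschitz in $\Phi$ and satisfies $F(u)\in L^1(I;H^s)$.

If two solutions $u,v\in Z(I)$ agree at a point of $J\subset I$, the same estimates give
$$
\|u-v\|_{Z(J)}\lesssim|J|^{1/2}\big(\|u\|_{Z(I)}+\|v\|_{Z(I)}\big)^2\|u-v\|_{Z(J)}.
$$
So they agree on $J$ if $|J|$ is small enough. Finitely many such steps cover $I$.

**(b) Unconditional uniqueness.** Let $s>1/3$. For $f\in H^s$, put $b_N=|P_Nf|$, so that $|f|\le\sum_Nb_N$. Use the positivity of $G$, the geometric mean of the three bounds (2) for scalar functions, and the first bound in (5):
$$
\|F(f)\|_2\le\sum_{N_1,N_2,N_3}\|B(b_{N_1},b_{N_2},b_{N_3})\|_2
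\lesssim\Big(\sum_NN^{1/3}\|P_Nf\|_2\Big)^3\lesssim\|f\|_{H^s}^3.
$$
Thus $F(u)\in L^\infty(I;L^2)$ for every $u\in C(I;H^s)$, and (1) makes sense in that class.

Let $u\in C(I;H^s)$ be any solution. In this paragraph constants may depend on $u$. Choose $1/4<\gamma<\min(3s/4,1/2)$. Given $N$, cut $I$ into $\lceil N^s\rceil$ equal intervals $J$. On each of them, (8) gives
$$
\big\|[P_Nu]\big\|_{L^4(J)}\lesssim N^\gamma(N^{-s}+|J|)\lesssim N^{\gamma-s}.
$$
Adding fourth powers gives $\|[P_Nu]\|_{L^4(I)}\lesssim N^{\gamma-3s/4}$, which is summable over dyadic $N$. Hence $u\in Z(I)$, and uniqueness follows from (a).

**(c) Membership in $X_T$.** The classical homogeneous Strichartz estimate [GV] states that, for $q,r,\kappa$ as in Section 1 and scalar $f$,
$$
\|e^{\pm it|D|}f\|_{L^q(I;B^{s-\kappa}_{r,2})}\lesssim\|f\|_{H^s}.
$$
Apply it to each component and use Minkowski's inequality, noting that $q\ge2$. This gives $\|K(t)f\|_{L^q(I;B^{s-\kappa}_{r,2}(\lambda))}\lesssim\|f\|_{H^s}$ for $\mathfrak h$-valued $f$. Since $F(u)\in L^1(I;H^s)$ by (a), formula (1) shows that $u\in X_T$. ∎

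## 5. Bounded domains

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. Let $A=-\Delta$ with Dirichlet boundary conditions, and put $H^s_A=D(A^{s/2})$. The second model of [EM] is
$$
i\partial_tu=\sigma_1A^{1/2}u+G_\Omega(|u|^2)u,\qquad u(0)=\Phi,\qquad G_\Omega=\tfrac12A^{-1/2}. \tag{9}
$$

**Theorem 4** ([EM, Theorem 1.4]). *Let $1/2\le s<5/2$ and $M>0$. There is $T>0$ such that (9) has a unique mild solution in $C([-T,T];H^s_A)$ whenever $\|\Phi\|_{H^s_A}\le M$.*

We keep the outline of [EM], but replace the fractional Leibniz rule by the argument of Lemma 2, and the harmonic extension by the heat kernel.

Let $H^b(\Omega)$ be the space of restrictions of $H^b(\mathbb R^2)$, with the quotient norm. We use the Sobolev embeddings and the standard description of $H^b_A$ [Gr, LM]:

- **(D1)** $H^b_A$ embeds continuously in $H^b(\Omega)$ for all $b\ge0$.
- **(D2)** For $0\le b\le1$, $u\in H^b_A$ if and only if its extension by zero $\tilde u$ lies in $H^b(\mathbb R^2)$.
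- **(D3)** For $1/2<b<5/2$, $H^b_A$ is the subspace of $H^b(\Omega)$ with zero trace.

In (D2) and (D3) the norms are equivalent. These facts extend to $\mathfrak h$-valued functions by summing over components.

*Proof of Theorem 4.* **Step 1: products.** We claim that, with $W$ scalar,
$$
\|\langle u,v\rangle\|_{H_A^{s-1/2}}\lesssim\|u\|_{H_A^s}\|v\|_{H_A^s},\qquad
\|Wv\|_{H_A^s}\lesssim\big(\|W\|_\infty+\|W\|_{H_A^{s+1/2}}\big)\|v\|_{H_A^s}. \tag{10}
$$

We first prove the analogous bounds on $\mathbb R^2$. Let $\Lambda=(1-\Delta)^{1/4}$. The embedding $H^{1/2}\subset L^4$ gives $\|u-S_Ru\|_4\lesssim\tau_R(\Lambda u)$. Subtract $\langle S_Ru,S_Rv\rangle$ and $(S_RW)(S_Rv)$, whose spectra lie in $|\xi|\le4R$. Hölder's inequality gives
$$
\begin{aligned}
\tau_{4R}(\langle u,v\rangle)&\lesssim\tau_R(\Lambda u)\|v\|_4+\|u\|_4\,\tau_R(\Lambda v),\\
\tau_{4R}(Wv)&\lesssim\tau_R(\Lambda W)\|v\|_4+\|W\|_\infty\,\tau_R(v).
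\end{aligned}
$$
Also $\|\langle u,v\rangle\|_2\le\|u\|_4\|v\|_4$ and $\|Wv\|_2\le\|W\|_\infty\|v\|_2$. Together with (4), these prove both bounds on $\mathbb R^2$.

To pass to $\Omega$, let $b$ be the Sobolev index on the left side of either bound in (10). If $b\le1/2$, all indices in that bound are at most $1$, so we extend by zero and use (D2).

If $b>1/2$, use (D1) to extend the factors to $\mathbb R^2$ with comparable Sobolev norms. The extension of $W$ is bounded, since $H^{b+1/2}\subset L^\infty$. The product is therefore continuous from the stated Sobolev spaces into $H^b(\Omega)$. It has zero trace when the factors are finite sums of eigenfunctions, and hence always, by density. Now (D3) gives (10).

**Step 2: the potential is bounded.** The maximum principle gives $|e^{-tA}n|\le e^{t\Delta}|\tilde n|$ on $\Omega$. Hence
$$
|G_\Omega n|=\Big|\frac1{2\sqrt\pi}\int_0^\infty e^{-tA}n\,\frac{dt}{\sqrt t}\Big|
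\le\frac1{2\sqrt\pi}\int_0^\infty e^{t\Delta}|\tilde n|\,\frac{dt}{\sqrt t}=G|\tilde n|.
$$
By Cauchy–Schwarz, $\|G_\Omega(\langle u_1,u_2\rangle)\|_\infty\le[\tilde u_1][\tilde u_2]$.

Kato's inequality $[f]\lesssim\|f\|_{H^{1/2}}$ follows from the first inequality in (6) and Cauchy–Schwarz:
$$
[f]^2\lesssim\iint\frac{|\hat f(\xi)||\hat f(\eta)|}{|\xi-\eta|}\,d\eta\,d\xi
\le\int|\hat f(\xi)|^2\int\frac{|\xi|^{3/2}\,d\eta}{|\eta|^{3/2}|\xi-\eta|}\,d\xi
=C\int|\xi||\hat f(\xi)|^2d\xi.
$$
With (D2), this gives $\|G_\Omega(\langle u_1,u_2\rangle)\|_\infty\lesssim\|u_1\|_{H_A^{1/2}}\|u_2\|_{H_A^{1/2}}$.

**Step 3: contraction.** By definition, $G_\Omega$ maps $H_A^{s-1/2}$ boundedly to $H_A^{s+1/2}$. Steps 1 and 2 therefore give
$$
\|G_\Omega(\langle u_1,u_2\rangle)\,u_3\|_{H^s_A}\lesssim\prod_{j=1}^3\|u_j\|_{H^s_A}.
$$
So the nonlinearity in (9) is Lipschitz on bounded subsets of $H^s_A$. The group $e^{-it\sigma_1A^{1/2}}$ is unitary on $H^s_A$. The contraction principle gives a solution for $T=cM^{-2}$, and Gronwall's lemma gives uniqueness in $C([-T,T];H^s_A)$. ∎
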